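\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diam}{\mathrm{diam}}

\title{Locality Sensitive Orderings of High Dimensional Euclidean Space\\ via a Single Finite Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\tau,\rho)$-triangle locality sensitive ordering (LSO) consists of $\tau$ linear orders, such that any two points $x,y$ span, in one of the orders, an interval of diameter at most $\rho\|x-y\|$. The main theorem of Filtser [SoCG 2023] gives a triangle LSO of $\R^d$ with stretch $(1+\delta)t$ and roughly $e^{d/2t^2}$ orderings. In particular, $O(d\log d)$ orderings suffice for stretch $\sqrt d$.

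We give a short, self-contained proof of this theorem, with the same range of parameters and the same bound, logarithmic factors included. We use ball carving only to order one finite grid. The points of this grid then serve as digits, and $\R^d$ is ordered lexicographically.
\end{abstract}

\section{Introduction}

\subsection{Locality Sensitive Ordering}
Locality sensitive orderings, due to Chan, Har-Peled, and Jones \cite{CHJ20}, replace a geometric space by a few sorted lists. Many proximity problems can then be solved one list at a time. Their construction has a number of lists that is exponential in the dimension. To treat general metrics, Filtser and Le \cite{FL22} proposed the following variant, which remains meaningful when the stretch is large.

\begin{definition}[Triangle LSO]
A linear order $\sigma$ of a metric space $(X,d_X)$ \emph{$\rho$-satisfies} a pair $x,y$ if the set of points between $x$ and $y$ in $\sigma$, endpoints included, has diameter at most $\rho\cdot d_X(x,y)$. A \emph{$(\tau,\rho)$-triangle LSO} is a family of at most $\tau$ linear orders of $X$ such that every pair is $\rho$-satisfied by one of them. We call $\rho$ the \emph{stretch}.
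\end{definition}

Filtser \cite{Fil23} showed that in Euclidean space the exponent can be divided by the square of the stretch. He applied this to low hop, fault tolerant, reliable, and light spanners.

\paragraph{Our contribution.} We give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem 1]{Fil23}}]\label{thm:main}
Let $t\in[4,2\sqrt d]$ and $\delta\in(0,1]$. The Euclidean space $\R^d$ has a $(\tau,(1+\delta)t)$-triangle LSO with\footnote{In \cite{Fil23} the first logarithm is written $\log\frac{2\sqrt d}{t}$. This vanishes at $t=2\sqrt d$, so it must be read as being at least a constant. Under that reading it equals our $\log\frac{4\sqrt d}{t}=1+\log\frac{2\sqrt d}{t}$ up to a constant factor.}
\[
\tau=O\left(\frac{d^{1.5}}{\delta t}\cdot\log\frac{4\sqrt d}{t}\cdot\log\frac d\delta\cdot e^{\frac{d}{2t^2}\left(1+\frac2{t^2}\right)}\right).
\]
\end{theorem}

The proof has three short lemmas and uses no outside result. One estimates a volume, one orders a finite grid, and one passes from the grid to $\R^d$.

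\subsection{Technical ideas}

\paragraph{The earlier proof.}
The construction in \cite{Fil23} carves all of $\R^d$ into balls at every scale, and orders points by their clusters, from coarse to fine. Most of the effort goes into handling infinitely many pairs at once. The balls are placed along shifted lattices. Their centers are recycled periodically across scales, so independent and dependent scales need separate arguments. Each scale in a period has its own net, and the collision estimates are redone for small balls around net points.

That proof also moves an arbitrary pair into the region covered by a net, using a period of the partition at the pair's own scale. Such a translation need not preserve the coarser partitions, on which the order also depends. We do not see how to justify this step as written.

\paragraph{Ordering a finite grid.}
We keep Filtser's idea of sorting by ball carving at many scales, but apply it only to the grid $G=\{0,\dots,M-1\}^d$, where $M=\mathrm{poly}(d/\delta)$. On a finite set the centers can be independent uniform samples from one cube, and we need only the probability that two \emph{points} collide. There are no lattices of balls, recycled centers, or padded estimates. The result is a random ordering $\pi$ of $G$ that satisfies each pair with some probability $q$.

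\paragraph{From the grid to the whole space.}
As in \cite{CHJ20}, we take a shifted quadtree in which each cell has $M^d$ children, and visit the children in the order $\pi$. The cells are nested, so once two points share a cell, coarser levels are irrelevant to them. Thus only two consecutive levels matter for a pair, and there are just $M^{O(d)}$ different kinds of pairs. A union bound shows that $O(q^{-1}d\log M)$ samples suffice, which is exactly the bound of Theorem~\ref{thm:main}.

The scheme of \cite{CHJ20} combines every grid ordering with each of $\Theta(d)$ shifts and each of $\log M$ offsets of the levels. This would lose a factor of $d\log M$. We avoid the loss by sampling the shift together with $\pi$. Moreover, $\pi$ already handles a wide range of distances, so two offsets are enough.

\subsection{Related Work}
Ball carving and its analysis by volumes come from Charikar et al.\ \cite{CCGGP98} and Andoni and Indyk \cite{AI08}. Both estimates in Lemma~\ref{lem:volume} are known \cite{CCGGP98,Fil23}, and we include a short proof. Multiplying all radii by one random factor is familiar from tree embeddings \cite{FRT04}. Diagonal shifts that work at every level of a quadtree are due to Chan \cite{Cha98}. Gao and Har-Peled \cite{GH24} also extend grid orderings by the method of \cite{CHJ20}, in constant dimension, and observe that random permutations of the grid can be used there.

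Another route to triangle LSO's merges partitions of different scales bottom-up into ultrametrics \cite{FL22,Fil23}. It requires a gap of order $t/\delta$ between consecutive scales, and so pays a factor $\log(t/\delta)$ where Theorem~\ref{thm:main} has $\log(4\sqrt d/t)$. For $t\approx\sqrt d$ this is an extra factor of $\log d$.

\section{Preliminaries}
We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for a closed ball, and $\one$ for the all-ones vector. The symbol $\log$ denotes the base $2$ logarithm. The assumption $4\le t\le2\sqrt d$ implies $d\ge4$. We will use twice the fact that in a lexicographic order, the strings with a given prefix form an interval.

\section{LSO's for high dimensional Euclidean space}
In this section we prove Theorem~\ref{thm:main}. Set
\[
\eps=\frac\delta3,\qquad \xi=1+\frac{8\sqrt d}{t},\qquad K=\left\lceil\frac{4d}{\eps}\right\rceil,\qquad M=K^4,\qquad G=\{0,\dots,M-1\}^d .
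\]

\subsection{The construction of the LSO}\label{sec:construction}

\paragraph{A random ordering $\pi$ of the grid.}
Fix an integer $L$ with $\xi^L\ge t\cdot\diam(G)$, and a cube $Q$ containing $B(x,\xi^{L+1})$ for all $x\in G$. Draw $\theta\in[0,1)$ uniformly, and let $r_i=\xi^{i+\theta}$ for $i=0,\dots,L$. For each $i$, independently, draw an infinite sequence of independent uniform \emph{centers} in $Q$. For $x\in G$, let $h_i(x)$ be the index of the first center in the $i$th sequence that lies in $B(x,r_i)$. It exists almost surely. The ordering $\pi$ sorts $G$ lexicographically by
\[
\bigl(h_L(x),h_{L-1}(x),\dots,h_0(x)\bigr),
\]
with ties broken by a fixed order.

\paragraph{Extending $\pi$ to $\R^d$.}
For $a\in\{1,\dots,M-2\}$ let $s=\frac{a}{M-1}\one$. For $k\in\Z$, the \emph{level-$k$ cells} are the cubes
\[
M^k\bigl(v-s+[0,1)^d\bigr),\qquad v\in\Z^d .
\]
Since $Ms-s=a\one$ is an integer vector, each level-$k$ cell is a union of $M^d$ cells of level $k-1$, its \emph{children}. We \emph{label} each child by the point of $G$ giving its position inside the parent.

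The origin is interior to $-s+[0,1)^d$, so every finite set lies in some cell. Hence two distinct points have a smallest common cell, and lie in different children of it. Order the two points as $\pi$ orders the labels of these children, and call the resulting relation $\sigma_{a,\pi}$. Within any cell, $\sigma_{a,\pi}$ is the lexicographic order on sequences of labels. It is therefore a linear order of $\R^d$ in which every cell is an interval. It is also invariant under $x\mapsto Mx$, since this map raises levels by one and preserves labels.

The LSO will consist of independent samples of $\sigma_{a,\pi}$, with $a$ uniform and independent of $\pi$, together with their images under the dilation $x\mapsto K^2x$.

\subsection{The volume of ball intersection}
For two unit balls whose centers are at distance $2\alpha$, let $J(\alpha)$ be the volume of their intersection divided by the volume of their union. We have $h_i(x)=h_i(y)$ exactly when the first center to land in $B(x,r_i)\cup B(y,r_i)$ lands in both balls. Thus
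\begin{equation}\label{eq:collision}
\Pr\left[h_i(x)=h_i(y)\mid\theta\right]=J\left(\frac{\|x-y\|}{2r_i}\right).
\end{equation}

\begin{lemma}\label{lem:volume}
For $0\le\alpha\le1/t$,
\[
J(\alpha)\ge1-4\alpha\sqrt d\qquad\text{and}\qquad J(\alpha)\ge p:=\frac{t}{24\sqrt d}\left(1-\frac1{t^2}\right)^{d/2}.
\]
\end{lemma}

\begin{proof}
The first coordinate $U$ of a uniform point in the unit ball has density $f(u)=\lambda(1-u^2)^{(d-1)/2}$ on $[-1,1]$, where $\lambda$ is a normalizing constant. Bernoulli's inequality gives $(1-1/d)^{(d-1)/2}\ge\frac12$. Integrating over $|u|\le1/\sqrt d$ for the lower bound, we get
\[
\frac1{\sqrt d}\le\frac1\lambda\le\int_{\R}e^{-(d-1)u^2/2}\,du=\sqrt{\frac{2\pi}{d-1}}\le\frac3{\sqrt d}.
\]
The intersection of the two balls consists of two caps, each of relative volume $c=\Pr[U\ge\alpha]\le\frac12$. Hence $J(\alpha)=c/(1-c)$, and
\[
1-J(\alpha)\le2(1-2c)=2\Pr[|U|<\alpha]\le4\alpha\lambda\le4\alpha\sqrt d .
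\]
For the second bound let $b=\frac t{4d}$, which is at most $\frac1t$. Then
\[
1-\Bigl(\frac1t+b\Bigr)^2\ge1-\frac1{t^2}-\frac3{4d}\ge\Bigl(1-\frac1{t^2}\Bigr)\Bigl(1-\frac1d\Bigr).
\]
As $f$ decreases on $[0,1]$,
\[
J(\alpha)\ge c\ge b\cdot f\Bigl(\frac1t+b\Bigr)\ge\frac t{4d}\cdot\frac{\sqrt d}3\cdot\Bigl(1-\frac1{t^2}\Bigr)^{d/2}\cdot\frac12=p.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first analyze the ordering of the grid.

\begin{lemma}\label{lem:grid}
Each pair of distinct points $x,y\in G$ is $(1+\eps)t$-satisfied by $\pi$ with probability at least $q:=\frac p2\log_\xi(1+\eps)$.
\end{lemma}

\begin{proof}
Let $R=t\|x-y\|/2$, so that $1\le R\le\xi^L/2$. With probability $\log_\xi(1+\eps)$ over $\theta$, some $j\in\{0,\dots,L\}$ has $R\le r_j\le(1+\eps)R$. Fix such $\theta$ and $j$. For $i\ge j$ we have $\frac{\|x-y\|}{2r_i}\le\xi^{j-i}/t$. So by \eqref{eq:collision} and Lemma~\ref{lem:volume}, $\Pr[h_j(x)=h_j(y)]\ge p$, and
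\[
\Pr\left[h_i(x)\ne h_i(y)\text{ for some }i>j\right]\le\frac{4\sqrt d}{t}\sum_{k\ge1}\xi^{-k}=\frac12 .
\]
The levels are independent, so with probability at least $p/2$ the points $x,y$ agree on the whole prefix $h_L,\dots,h_j$. In that case every point between them has the same value of $h_j$. All these points lie in one ball of radius $r_j$, whose diameter is at most $(1+\eps)t\|x-y\|$.
\end{proof}

The next lemma holds for an arbitrary random ordering of the grid.

\begin{lemma}\label{lem:lift}
Suppose that a random ordering $\pi$ of $G$ $\rho$-satisfies each pair of distinct points with probability at least $q>0$, where $\rho\ge1$. Then $\R^d$ has an $\bigl(O(q^{-1}d\log\frac d\eps),(1+\eps)\rho\bigr)$-triangle LSO.
\end{lemma}

\begin{proof}
Draw $a\in\{1,\dots,M-2\}$ uniformly and independently of $\pi$. Consider first the pairs $x,y\in\R^d$ with
\begin{equation}\label{eq:range}
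K\le\|x-y\|\le K^3 .
\end{equation}
Since $K>\sqrt d$, the points $x,y$ lie in different level-$0$ cells. Let $E_{x,y}$ be the event that these two cells have the same parent and that $\pi$ $\rho$-satisfies their labels $u,v$.

\medskip\noindent\emph{If $E_{x,y}$ occurs, then $\sigma_{a,\pi}$ $(1+\eps)\rho$-satisfies $x,y$.}
Any two points $z,z'$ between $x$ and $y$ lie in the same parent cell, in children whose labels $w,w'$ are between $u$ and $v$ in $\pi$. The children are unit cubes, so passing between points and labels changes a distance by at most $\sqrt d$. Using $2\sqrt d\le\eps K$, we get
\[
\|z-z'\|\le\|w-w'\|+\sqrt d\le\rho\|u-v\|+\sqrt d\le\rho\bigl(\|x-y\|+2\sqrt d\bigr)\le(1+\eps)\rho\|x-y\| .
\]

\noindent\emph{The event $E_{x,y}$ has probability at least $q/2$.}
In each coordinate, the level-$1$ cells are delimited by the numbers $\frac{M}{M-1}n$ with $n\equiv-a\pmod{M-1}$. At most $K^3$ multiples of $\frac M{M-1}$ separate $x$ from $y$ in a given coordinate, and each is a delimiter for at most one value of $a$. So at most $dK^3\le M/4$ of the $M-2$ values of $a$ put $x,y$ in different level-$1$ cells. For each remaining value, the labels $u\neq v$ are fixed, and $\pi$ $\rho$-satisfies them with probability at least $q$.

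\medskip\noindent\emph{There are at most $N=(3M^2)^{2d}$ distinct events $E_{x,y}$.}
Translating both points by a vector in $M\Z^d$ does not change the event. So we may assume $x\in[0,M)^d$, and then $y\in[-M,2M)^d$. For every $a$, each level-$0$ cell is a union of cubes of the form $\frac1{M-1}(g+[0,1)^d)$ with $g\in\Z^d$. The event therefore depends only on which of these small cubes contain $x$ and $y$. There are at most $(3M^2)^d$ choices for each.

\medskip
Take $m=\lceil\frac2q\ln N\rceil=O(q^{-1}d\log\frac d\eps)$ independent samples of $(a,\pi)$. Since $N(1-q/2)^m<1$, with positive probability each of the events occurs in some sample. We obtain $m$ orderings that together $(1+\eps)\rho$-satisfy all pairs obeying \eqref{eq:range}. These orderings are invariant under $x\mapsto K^4x$, so they satisfy every pair with distance in $[K^{4k+1},K^{4k+3}]$ for some $k\in\Z$. Their $m$ images under $x\mapsto K^2x$ satisfy all the remaining pairs.
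\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:lift} to the ordering of Lemma~\ref{lem:grid}. The stretch is $(1+\eps)^2t\le(1+\delta)t$, and the number of orderings is
\[
O\left(\frac{d}{q}\log\frac d\delta\right)=O\left(\frac{d^{1.5}}{\delta t}\cdot\log\xi\cdot\log\frac d\delta\cdot\Bigl(1-\frac1{t^2}\Bigr)^{-d/2}\right).
\]
Finally, $\xi\le(4\sqrt d/t)^3$, and $(1-\frac1{t^2})^{-d/2}\le e^{\frac{d}{2(t^2-1)}}\le e^{\frac d{2t^2}(1+\frac2{t^2})}$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:lift} holds in every $\ell_p$ norm. In its proof, replace $\sqrt d$ by $d$, which bounds the diameter of the unit cube, and note that $2d\le\eps K$.
\end{remark}

\end{document}
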